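\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\DD}{\mathbb D}
\newcommand{\vac}{\mathrm{vac}}

\begin{document}

\title{Quantum Radar System Using Coherent Feedback: Exact Detection Limits in Thermal Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the best detection performance of a quantum radar with a given mean transmitted photon number, when arbitrary quantum memory, feedback and bandwidth are allowed. The optimal system consists of a single-photon entangled source, an idler memory, a decoder and a feedback loop. The decoder removes the thermal background coherently, and the loop sends the recovered photon to the target again. For a target of known phase and reflectivity $\kappa$ in a background of $N_B$ photons per mode, we obtain the optimal error probability in closed form for every budget of at least one photon. It reaches zero at a budget below $2(N_B+1)/\kappa$ photons, whereas the energy needed by classical or nonadaptive quantum radar diverges as the error vanishes. For a target whose complex amplitude is only known to lie in a compact set, we obtain the exact error exponent as the value of an extremal problem for subharmonic functions. We solve this problem for discs of amplitudes and for a completely unknown phase.
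\end{abstract}

\section{Introduction}

A quantum radar sends one part of an entangled state toward a possible target and compares the return with the part it has kept \cite{Lloyd}. Gautam, Dutta and Shubham \cite{GDS} describe such a system as a binary hypothesis test on a Bell pair in which the target imprints a phase. Their target-present state has neither loss nor noise, and they do not optimize the probe. With loss and bright thermal noise included, two-mode squeezed light improves the classical error exponent by 6~dB \cite{Tan}. Nair and Gu \cite{NG} bounded the exponent of every nonadaptive transmitter, and high-dimensional Bell states reach their bound \cite{PHE,Shapiro}. Sequential decision rules raise the gain over a conventional radar to 9~dB \cite{PHE,RZSD}, and \cite{RZSD} argues that better receivers add another 3~dB. All these gains are constant factors in an exponent. Computable bounds for adaptive bosonic discrimination are given in \cite{HLSW}. When the phase is unknown, independent and identical measurements give no advantage at low reflectivity \cite{SK}.

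What can a radar achieve if every adaptive quantum strategy is permitted? This paper gives the following answers.

\begin{itemize}
\item \textbf{Exact Error Probability:} For a known target we find the optimum itself, at every reflectivity and noise level. Above one photon it is strictly smaller than the Nair--Gu lower bound.
\item \textbf{Vanishing Error at Finite Energy:} A fixed mean photon number suffices for arbitrarily small error. The energy advantage over classical radar, including sequential classical radar, is therefore unbounded.
\item \textbf{Exact Cost of Uncertainty:} We find the optimal exponent for every compact set of target amplitudes. It grows logarithmically as a disc of uncertainty shrinks.
\item \textbf{Unknown Phase:} No quantum strategy then improves the exponent of a sequential classical radar by more than a factor $1+O(\kappa/(N_B+1))$.
\end{itemize}

Several ingredients come from earlier work. For noiseless transparencies, Massar, Mitchison and Pironio \cite{MMP1,MMP2} bounded the number of absorbed photons, attained their bound in certain cases, and noted that certain discrimination can have finite cost. The lower bound in Theorem~1 is their argument combined with the channel decomposition used in \cite{NG}. Error-free sequential testing of pure states appears in \cite{MV}. Our decoder is a coherent version of the projective measurement of \cite{PHE}; a different reduction to a low-noise problem is given in \cite{SZZ}. Spreading an amplitude over many time slots is borrowed from the adversary-bound algorithm of Belovs and Yolcu \cite{BY}. Obstacle problems are a known tool for Bergman kernels; see \cite{HW}. The new results are the attainment of the bound of Theorem~1 in thermal noise, and both directions of Theorem~2.

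\subsection*{Detection Model and Results}

We use the standard model \cite{Tan,NG}. A signal mode returns as
\[
a_R=\sqrt\kappa\,e^{i\phi}a_S+\sqrt{1-\kappa}\,a_B,\qquad 0\le\kappa<1,
\]
where $a_B$ is thermal with mean photon number $N_B/(1-\kappa)$. Put
\[
G=N_B+1,\qquad z=\sqrt{\kappa/G}\,e^{i\phi},\qquad \eta=|z|^2,\qquad \mu=\sqrt{1-\eta}.
\]
This channel equals a pure-loss channel of amplitude $z$ followed by a quantum-limited amplifier of gain $G$ \cite[Sec.~II]{NG}. The amplifier does not depend on the target. The hypotheses are:

\begin{itemize}
\item $H_0$, with prior $\pi_0>0$: there is no target, and $z=0$.
\item $H_1$, with prior $\pi_1=1-\pi_0>0$: $z$ is a fixed but unknown element of a given nonempty compact set $\cZ$ of nonzero amplitudes.
\end{itemize}

A \textbf{protocol} has any finite number of rounds and sends one mode in each. Between rounds it applies arbitrary quantum operations to the return and to its memory. It ends with a binary measurement. This includes entangled multimode pulses, and it includes early stopping, since the radar may send vacuum.

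Let $P_F$ be the false-alarm probability, $P_M(z)$ the miss probability, and $E_z$ the mean total number of photons sent when the amplitude is $z$. The optimal error at budget $E$ is
\[
P^*(E,\cZ)=\inf\Big\{\pi_0P_F+\pi_1\sup_{z\in\cZ}P_M(z)\;:\;E_z\le E\text{ for all }z\in\cZ\cup\{0\}\Big\}.
\]

\medskip\noindent\textbf{Theorem 1 (known target).} \emph{For every $N_B\ge0$, $0<\kappa<1$ and $E\ge1$,}
\begin{equation}\label{eq:main}
P^*(E,\{z\})=\frac12\Big(1-\sqrt{1-4\pi_0\pi_1F^2}\Big),\qquad F=\max\{0,\,1-(1-\mu)E\}.
\end{equation}
\emph{In particular, $P^*=0$ exactly when}
\[
E\ge E_*=\frac1{1-\mu}=\frac{N_B+1}{\kappa}\left(1+\sqrt{1-\frac{\kappa}{N_B+1}}\right).
\]

For nonadaptive radar, Nair and Gu show that the two output states have fidelity at least $\mu^E$. The error is then at least the expression in \eqref{eq:main} with $\mu^E$ in place of $F$. By convexity, $F<\mu^E$ for every $E>1$.

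For an uncertain target, let $\DD$ be the open unit disc and $\Phi(z)=-\ln(1-|z|^2)$. Define
\[
\cS=\{w:\DD\to[0,\infty]\;:\;w(0)=0,\ \Phi-w\text{ is subharmonic}\},\qquad
\Lambda(\cZ)=\sup_{w\in\cS}\,\min_{z\in\cZ}w(z).
\]
Each $w\in\cS$ is lower semicontinuous, so the minimum exists. Since $\Phi\in\cS$, we have $\Lambda(\cZ)>0$. The facts about subharmonic functions used below are in \cite[Ch.~2]{Ransford}.

\medskip\noindent\textbf{Theorem 2 (uncertain target).} \emph{For every $N_B\ge0$ and every $\cZ$ as above,}
\[
\lim_{E\to\infty}-\frac1E\ln P^*(E,\cZ)=\Lambda(\cZ),
\]
\emph{where the value $+\infty$ is allowed.}

\medskip
We first prove the limits that every radar obeys and then construct radars that reach them. In the first two limits, the amplifier is treated as part of the receiver and all the radar's operations are dilated to isometries. What remains is a protocol for the pure-loss channel, which is defined for every $z\in\DD$. That channel has the isometry
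\begin{equation}\label{eq:loss}
V_z=\sum_{k\ge0}(1-|z|^2)^{k/2}A_k(z)\otimes\ket k,\qquad
A_k(z)=\sum_{n\ge k}\binom nk^{1/2}z^{n-k}\ket{n-k}\bra n,
\end{equation}
where the last register counts lost photons.

\subsection*{1. Overlap Limit}

Let $\psi_0,\psi_1$ be the global pure states under the two hypotheses just before round $j$. Let $N$ be the photon number of the mode about to be sent, with means $n_{0j}$ and $n_{1j}$. By \eqref{eq:loss}, $V_0^\dagger V_z=\mu^N$. Also $0\le1-\mu^N\le(1-\mu)N$. By the Cauchy--Schwarz inequality, the round changes the overlap of the two states by at most
\[
|\bra{\psi_0}(1-\mu^N)\ket{\psi_1}|\le(1-\mu)\sqrt{n_{0j}n_{1j}}.
\]
The radar's own isometries preserve the overlap, which starts at $1$. Summing over rounds and applying Cauchy--Schwarz again, the final overlap has modulus at least
\begin{equation}\label{eq:overlap}
1-(1-\mu)\sqrt{E_0E_z}\ \ge\ 1-(1-\mu)E.
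\end{equation}
Helstrom's formula for two pure states \cite{Helstrom} now gives the lower bound in \eqref{eq:main}.

\subsection*{2. Relative-Entropy Limit}

Fix a protocol with $m$ rounds and $E_0\le E$. Let $x=(k_1,\dots,k_m,b)$ list the number of photons lost in each round and the final decision $b$. Put $|x|=\sum_jk_j$. The series for $A_k(z)$ converges in operator norm, locally uniformly in $\DD$. The probability of $x$ is therefore
\begin{equation}\label{eq:holo}
P_z(x)=(1-|z|^2)^{|x|}\,\|\psi_x(z)\|^2,
\end{equation}
with $\psi_x$ a \textbf{holomorphic} vector-valued function on $\DD$. At $z=0$ every photon is lost, so $\sum_xP_0(x)|x|=E_0$.

Consider the relative entropy
\[
R(z)=\sum_x\Big[P_0(x)\ln\frac{P_0(x)}{P_z(x)}-P_0(x)+P_z(x)\Big].
\]
We claim that $R/E\in\cS$. Each term is nonnegative and lower semicontinuous, so $R$ is too, and $R(0)=0$. Let $\langle\cdot\rangle$ denote the average over the boundary of a closed disc in $\DD$ with centre $z_0$. The function $\ln\|\psi_x\|$ is subharmonic, so for $P_0(x)>0$ equation \eqref{eq:holo} gives
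\[
\Big\langle\ln\frac{P_0(x)}{P_z(x)}\Big\rangle\le\ln\frac{P_0(x)}{P_{z_0}(x)}+|x|\big(\langle\Phi\rangle-\Phi(z_0)\big).
\]
Now sum over $x$, using Tonelli's theorem, $\sum_xP_z(x)=1$ and $\langle\Phi\rangle\ge\Phi(z_0)$. The result is
\[
\langle R\rangle\le R(z_0)+E\big(\langle\Phi\rangle-\Phi(z_0)\big).
\]
This is the sub-mean inequality for $\Phi-R/E$, which proves the claim.

Hence some $z\in\cZ$ has $R(z)\le E\Lambda(\cZ)$. Discarding all of $x$ except the decision cannot increase relative entropy, so
\begin{equation}\label{eq:oneshot}
(1-P_F)\ln\frac1{\sup_{z\in\cZ}P_M(z)}\le E\Lambda(\cZ)+\ln2 .
\end{equation}
For $0<\delta<1$, treating the cases $P_F\ge\delta$ and $P_F<\delta$ separately gives
\[
P^*(E,\cZ)\ge\min\big\{\pi_0\delta,\ \pi_1e^{-(E\Lambda(\cZ)+\ln2)/(1-\delta)}\big\}.
\]
Letting $E\to\infty$ and then $\delta\to0$ shows that the exponent is at most $\Lambda(\cZ)$.

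\subsection*{3. Classical Limit}

Call a radar classical if it sends coherent states whose amplitudes $\alpha$ are chosen from a classical record of earlier outcomes. Its receiver may be fully quantum. Let $N_B>0$. Given the record, a round appends a thermal state under $H_0$, and the same state displaced by $\sqrt\kappa e^{i\phi}\alpha$ under $H_1$. These two states have relative entropy $\kappa|\alpha|^2\ln(1+1/N_B)$. The relative entropy of the radar's two states grows by the $H_0$-average of this quantity, and no other operation increases it. Therefore
\begin{equation}\label{eq:classical}
(1-P_F)\ln\frac1{P_M}\le\kappa\ln(1+1/N_B)\,E_0+\ln2 .
\end{equation}
This is the usual Wald-type bound. It shows that a classical radar needs energy of order $\ln(1/\epsilon)$ to reach error $\epsilon$.

\subsection*{Stepwise Operation}

Steps 1--3 turn the noisy target into a noiseless one with a flagged loss. The resulting channel $\cW_z$ maps a qubit $Q$ to a qutrit and has Kraus operators
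\[
\ket0\bra0+z\ket1\bra1,\qquad \mu\ket{\perp}\bra1 .
\]
The outcome $\perp$ announces that the photon was lost. The cost of one use is the probability that $Q$ is in $\ket1$. Steps 4 and 5 use $\cW_z$ to attain \eqref{eq:main}.

\medskip\noindent\textbf{Step 1: Encoding the Probe.}
Take $d\ge2$ signal modes $a_1,\dots,a_d$ and an idler $I$ with basis $\ket0,\dots,\ket d$. Encode $Q$ by
\[
\ket0\mapsto\ket{\vac}\ket0_I,\qquad
\ket1\mapsto\frac1{\sqrt d}\sum_{j=1}^da_j^\dagger\ket{\vac}\ket j_I .
\]
The mean number of photons sent equals the cost defined above.

\medskip\noindent\textbf{Step 2: Passing Through the Target Region.}
The amplifier's isometry maps the vacuum to a product $\Omega$ of $d$ two-mode squeezed states of the return modes and the amplifier's environment. It maps $a_j^\dagger\ket\vac$ to $G^{-1/2}a_j^\dagger\Omega$. In $\Omega$, the total return photon number $N$ has mean $dN_B$ and variance $dN_BG$. Define
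\[
T=\sum_{j=1}^da_j^\dagger(N+d)^{-1/2}\otimes\ket j_I,\qquad X=\sqrt{\frac{N+d}{dG}}.
\]
Since $\sum_ja_ja_j^\dagger=N+d$, the map $T$ is an isometry. Write $L$ for the environment of the loss channel. The two encoded states become
\[
\ket0\mapsto\Omega\ket0_I\ket\vac_L,\qquad
\ket1\mapsto z\,TX\Omega\ket\vac_L+\mu\chi,\qquad
\chi=\frac1{\sqrt d}\sum_j\Omega\ket j_I\ket{1_j}_L .
\]
Using $|X-1|\le|X^2-1|$, we obtain
\begin{equation}\label{eq:small}
\|(X-1)\Omega\|^2\le\frac{dN_BG}{(dG)^2}\le\frac1d,\qquad
\|T^\dagger\chi\|^2=\frac1d\bra\Omega\frac N{N+d-1}\ket\Omega\le\frac1d .
\end{equation}

\medskip\noindent\textbf{Step 3: Decoding Against the Idler.}
Let $\Pi=\ket0\bra0_I$, whose range is orthogonal to that of $T$. The radar applies to the return and the idler the isometry
\[
\ket0_Q\otimes\Pi+\ket1_Q\otimes\ket0_IT^\dagger+\ket\perp_Q\otimes(1-\Pi-TT^\dagger),
\]
and keeps only $Q$. Compare the whole process with the map
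\[
\ket0\mapsto\ket0_Q\Omega\ket0_I\ket\vac_L,\qquad
\ket1\mapsto z\ket1_Q\Omega\ket0_I\ket\vac_L+\mu\ket\perp_Q\chi,
\]
which is an isometric dilation of $\cW_z$. The two agree on $\ket0$. On $\ket1$ they differ by
\[
z\ket1_Q(X-1)\Omega\ket0_I\ket\vac_L+\mu\ket1_Q\ket0_IT^\dagger\chi-\mu\ket\perp_QTT^\dagger\chi .
\]
These three terms are orthogonal, so by \eqref{eq:small} the squared norm is at most $(\eta+2\mu^2)/d\le2/d$.

A protocol with $m$ uses of $\cW_z$ can thus be run on the real target. Its probabilities change by at most $m\sqrt{2/d}$ and its energy by at most $m^2\sqrt{2/d}$, uniformly in $z$ and $N_B$. An energy excess $\delta$ is removed by running the protocol with probability $E/(E+\delta)$ and guessing otherwise, which adds at most $\delta/E$ to the error. Since $d$ is arbitrary, we have proved the following.

\medskip\noindent\textbf{Lemma.} \emph{If a sequence of finite protocols for $\cW_z$ has worst-case energy tending to a limit at most $E$, and error tending to $P$, then $P^*(E,\cZ)\le P$.}

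\medskip\noindent\textbf{Step 4: Recirculating the Return.}
The known phase can be compensated, so let $z\in\{0,\sqrt\eta\}$. Set
\[
r=\sqrt{\frac{1-\mu}{1+\mu}},\qquad \tau=\sqrt{1-r^2}=\sqrt{\frac{2\mu}{1+\mu}}.
\]
Fix $u\in[0,\mu]$ and put $p=u/\tau^2<1$. A \textbf{cycle} uses a memory with basis $\ket{\mathrm{ref}},\ket{\mathrm{line}},\ket1,\dots,\ket n$, prepared in the state
\[
\sqrt{1-p}\,\ket{\mathrm{ref}}+\xi\sum_{j=1}^n\ket j,\qquad \xi=\sqrt{p/n}.
\]
In round $j=1,\dots,n$, the radar does the following.
\begin{itemize}
\item It rotates the amplitudes $(x,y)$ of $\ket j$ and $\ket{\mathrm{line}}$ to $(rx-\tau y,\ \tau x+ry)$.
\item It coherently sets $Q=1$ on $\ket{\mathrm{line}}$ and $Q=0$ elsewhere, and applies $\cW_z$.
\item If $\perp$ occurs, the cycle \emph{fails}. Otherwise it uncomputes $Q$, and the line amplitude has been multiplied by $z$.
\end{itemize}

The unnormalized amplitude $\sigma_j$ sent in round $j$ satisfies $\sigma_j=\tau\xi+rz\sigma_{j-1}$ with $\sigma_0=0$. Hence
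\[
\sigma_j=\tau\xi\,\frac{1-(rz)^j}{1-rz},
\]
and the amplitude left in slot $j$ is
\[
r\xi-\tau z\sigma_{j-1}=\xi\left[\frac{r-z}{1-rz}+\frac{\tau^2z\,(rz)^{j-1}}{1-rz}\right].
\]
Because $\sqrt\eta=r(1+\mu)$, we have $1-r\sqrt\eta=\mu$. The ratio $(r-z)/(1-rz)$ therefore equals $r$ under $H_0$ and $-r$ under $H_1$. The geometric transient and the final line amplitude have norm $O(n^{-1/2})$. As $n\to\infty$, a cycle has these properties.
\begin{itemize}
\item \textbf{Energy:} $\sum_j\sigma_j^2$ tends to $u$ under $H_0$ and to $u/\mu^2$ under $H_1$.
\item \textbf{Failure Probability:} $(1-z^2)\sum_j\sigma_j^2$ tends to $u$ under both hypotheses.
\item \textbf{Output:} If the cycle does not fail, the unnormalized memory state is $v_+$ under $H_0$ and $v_-$ under $H_1$, where $v_\pm=\sqrt{1-p}\,\ket{\mathrm{ref}}\pm r\sqrt p\,\ket{\mathrm{unif}}$ and $\ket{\mathrm{unif}}$ is the uniform superposition of the slots.
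\end{itemize}
Since $(1+r^2)/\tau^2=1/\mu$,
\[
\|v_\pm\|^2=1-u,\qquad \langle v_+|v_-\rangle=1-u/\mu .
\]

\medskip\noindent\textbf{Step 5: Making the Decision.}
For $E\ge1$, the number $F$ in \eqref{eq:main} lies in $[0,\mu]$. Put $\lambda=\pi_0+\pi_1\mu^2\le1$. By the intermediate value theorem there are $t\in(0,1]$ and $u\in[0,\mu]$ with
\begin{equation}\label{eq:tu}
1-t=F(1-t+\pi_1\eta t),\qquad \mu-u=F\lambda(1-u).
\end{equation}
The radar first sends $\sqrt{1-t}\ket0+\sqrt t\ket1$ through $\cW_z$. If $\perp$ does not occur, it stops. Otherwise, which happens with probability $t$ under $H_0$ and $\mu^2t$ under $H_1$, it runs cycles until one does not fail.

In each way of stopping, the radar holds an unnormalized vector $x_h$ under $H_h$. The weight of that branch is $\omega=\pi_0\|x_0\|^2+\pi_1\|x_1\|^2$. The values are:
\[
\begin{array}{lcc}
\toprule
\text{Stopping point}&\omega&\langle x_0|x_1\rangle\\
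\midrule
\text{after the first transmission}&1-t+\pi_1\eta t&1-t\\
\text{after $i\ge0$ failed cycles and one success}&tu^i\lambda(1-u)&tu^i(\mu-u)\\
\bottomrule
\end{array}
\]
By \eqref{eq:tu}, $\langle x_0|x_1\rangle=F\omega$ on every branch. The Helstrom measurement on a branch contributes the error
\[
\tfrac12\Big(\omega-\sqrt{\omega^2-4\pi_0\pi_1\langle x_0|x_1\rangle^2}\Big)=\tfrac\omega2\Big(1-\sqrt{1-4\pi_0\pi_1F^2}\Big).
\]
The weights sum to $1$, so the total error is the right side of \eqref{eq:main}.

The energy is the same under both hypotheses:
\[
E_0=t+\sum_{i\ge0}tu^i\cdot u=\frac t{1-u},\qquad
E_z=t+\sum_{i\ge0}\mu^2tu^i\cdot\frac u{\mu^2}=\frac t{1-u}.
\]
Summing the overlaps in the table gives $F=1-(1-\mu)t/(1-u)$. The energy is thus $(1-F)/(1-\mu)\le E$.

To obtain finite protocols, allow at most $J$ cycles, let $n\to\infty$, and then let $J\to\infty$. The error and energy converge to the values above because $u<1$. Together with the Lemma and \eqref{eq:overlap}, this proves Theorem~1. \hfill$\square$

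\subsection*{Inference Under Uncertain Phase and Reflectivity}

We now attain the exponent in Theorem~2. By the Lemma we may again work with $\cW_z$. Let $\eta_->0$ and $\eta_+<1$ be the smallest and largest values of $|z|^2$ on $\cZ$.

\medskip\noindent$\bullet$ \textbf{Storing the Amplitude in a Pure State.}
The radar can prepare
\[
\ket{\gamma_z}=\sqrt{1-|z|^2}\,\sum_{n\ge0}z^n\ket n
\]
without knowing $z$. It puts a register in the state $M^{-1/2}\sum_{i=1}^M\ket i$. In round $j\le M$ it coherently sets $Q=1$ on the components with $i\le j$ and applies $\cW_z$. It stops if $\perp$ occurs and uncomputes $Q$ otherwise.

If $\perp$ occurs in round $\ell$, the radar relabels $i$ as $n=\ell-i$. This leaves the unnormalized vector $M^{-1/2}\mu\sum_{n<\ell}z^n\ket n$. If $\perp$ never occurs, it outputs $\ket0$. The output state $\varrho$ satisfies
\[
\bra{\gamma_z}\varrho\ket{\gamma_z}\ge\frac1M\sum_{\ell=1}^M(1-|z|^{2\ell})^2\ge1-\frac{2|z|^2}{M(1-|z|^2)},
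\]
which tends to $1$ uniformly on $\cZ\cup\{0\}$. The energy multiplied by $1-|z|^2$ equals the probability that $\perp$ occurs. One copy therefore costs at most $1/(1-|z|^2)$ photons, whatever $M$ is.

\medskip\noindent$\bullet$ \textbf{Measurements from Holomorphic Functions.}
For $K\ge3$ copies,
\[
\ket{\gamma_z}^{\otimes K}=(1-|z|^2)^{K/2}\sum_n\sqrt{c_n}\,z^n\ket{e_n},\qquad c_n=\binom{n+K-1}n,
\]
where the $\ket{e_n}$ are orthonormal and independent of $z$. Define the norm
\[
\|f\|_K^2=\frac{K-1}\pi\int_\DD|f|^2(1-|z|^2)^{K-2}\,dA .
\]
For holomorphic $f=\sum_nf_nz^n$ it equals $\sum_n|f_n|^2/c_n$. If this is finite and nonzero, the projection onto the direction of $\sum_n\bar f_nc_n^{-1/2}\ket{e_n}$ succeeds with probability
\begin{equation}\label{eq:accept}
q_K(z)=(1-|z|^2)^K\,|f(z)|^2/\|f\|_K^2 .
\end{equation}
We need $q_K$ to be close to $1$ at the origin and exponentially small on $\cZ$.

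\medskip\noindent$\bullet$ \textbf{Choosing the Weight.}
Fix $0<\theta<\theta'<\Lambda(\cZ)$, and choose $w\in\cS$ with $w>\theta'$ on $\cZ$. The disc automorphisms $g_c(z)=(z-c)/(1-\bar cz)$ satisfy
\begin{equation}\label{eq:mobius}
\Phi(z)=\Phi(g_c(z))+\ln(1-|c|^2)-\ln|1-\bar cz|^2 .
\end{equation}
The last two terms are harmonic in $z$, so $\Phi-w\circ g_c$ is subharmonic.

The set $\{w>\theta'\}$ is open. Hence there are a compact neighbourhood $U$ of $\cZ$ and a radius $0<\rho<1/2$ such that $w\circ g_c>\theta'$ on $U$ for all $|c|\le2\rho$. Put
\[
\tilde w(z)=\min_{|c|\le2\rho}w(g_c(z)).
\]
Then $\Phi-\tilde w$ is subharmonic, because it is the maximum over a compact parameter set of a jointly upper semicontinuous family of subharmonic functions. Moreover $\tilde w\ge0$ everywhere, $\tilde w\ge\theta'$ on $U$, and $\tilde w=0$ on $|z|\le2\rho$, as the choice $c=z$ shows.

\medskip\noindent$\bullet$ \textbf{Constructing the Function.}
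We use H\"ormander's estimate \cite[Theorem 4.4.2]{Hormander}, specialized to the unit disc. If $\varphi$ is subharmonic on $\DD$ and $\int|g|^2e^{-\varphi}dA<\infty$, then $\partial v/\partial\bar z=g$ has a solution with
\[
\int_\DD|v|^2e^{-\varphi}dA\le4\int_\DD|g|^2e^{-\varphi}dA .
\]
Take a smooth cutoff $0\le\zeta\le1$ that equals $1$ on $|z|\le\rho$ and $0$ on $|z|\ge2\rho$. Apply the estimate with $g=\partial\zeta/\partial\bar z$ and $\varphi=(K-2)(\Phi-\tilde w)$. Below, $C$ denotes constants independent of $K$. The function $g$ is supported where $|z|\ge\rho$ and $\tilde w=0$, so
\begin{equation}\label{eq:dbar}
\int_\DD|v|^2(1-|z|^2)^{K-2}e^{(K-2)\tilde w}\,dA\le C(1-\rho^2)^K .
\end{equation}
The function $f=\zeta-v$ is holomorphic. By \eqref{eq:dbar} and $\tilde w\ge0$,
\[
\|f-1\|_K^2\le2\|v\|_K^2+2\|1-\zeta\|_K^2\le CK(1-\rho^2)^K .
\]
Thus $\|f\|_K\to1$, and for large $K$,
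\begin{equation}\label{eq:q0}
1-q_K(0)=\frac{\|f-f(0)\|_K^2}{\|f\|_K^2}\le\frac{\|f-1\|_K^2}{\|f\|_K^2}\le CK(1-\rho^2)^K .
\end{equation}

On $U$ we have $\tilde w\ge\theta'>0$, so $\zeta=0$ and $f=-v$ there. Then \eqref{eq:dbar} gives
\[
\int_U|f|^2e^{-(K-2)\Phi}dA\le Ce^{-K\theta'}.
\]
Fix a radius so small that the disc of that radius about each $z\in\cZ$ lies in $U$, and $\Phi$ varies on it by at most $\theta'-\theta$. The sub-mean inequality for $|f|^2$ on these discs, together with \eqref{eq:accept}, gives
\begin{equation}\label{eq:qz}
\sup_{z\in\cZ}q_K(z)\le Ce^{-K\theta}.
\end{equation}

\medskip\noindent$\bullet$ \textbf{The Complete Test.}
A \emph{plain probe} sends $\ket1$ through $\cW_z$ and checks whether $\ket1$ comes back, which has probability $|z|^2$. The radar proceeds in three stages.
\begin{enumerate}
\item It sends up to $\lceil\sqrt K\rceil$ plain probes. At the first return it stops and declares $H_1$.
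\item It prepares $\ket{\gamma_z}^{\otimes K}$ to within trace distance $e^{-K^2}$ and applies the projection. If this succeeds, it stops and declares $H_0$.
\item It sends $K^2$ plain probes and declares $H_1$ exactly when at least one returns.
\end{enumerate}
No probe returns under $H_0$, so $P_F=0$. By \eqref{eq:q0} and \eqref{eq:qz}, uniformly for $z\in\cZ$,
\begin{align*}
P_M(z)&\le Ce^{-K\theta}+e^{-K^2}+(1-\eta_-)^{K^2},\\
E_0&\le\lceil\sqrt K\rceil+K+K^2\big[CK(1-\rho^2)^K+e^{-K^2}\big]=K+o(K),\\
E_z&\le\frac1{\eta_-}+(1-\eta_-)^{\sqrt K}\Big[\frac K{1-\eta_+}+K^2\Big]=O(1).
\end{align*}
So $K=E-o(E)$ meets the budget, and by the Lemma the exponent is at least $\theta$. Letting $\theta\uparrow\Lambda(\cZ)$ and using \eqref{eq:oneshot} proves Theorem~2. \hfill$\square$

\subsection*{Exponents in Closed Form}

\noindent\textbf{Corollary.} \emph{Let $\cZ$ be the circle $|g_c(z)|=q$, where $0<q<1$ and $s=|c|\ne q$. Then}
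\begin{equation}\label{eq:disc}
\Lambda(\cZ)=\frac{s^2}{1-s^2}\ln\frac{s^2}{q^2}+\ln\frac{1-s^2}{1-q^2},
\end{equation}
\emph{where the first term is $0$ if $s=0$. If $q<s$, the same formula holds for the filled disc $|g_c(z)|\le q$.}

\medskip\noindent\textbf{Proof.}
By \eqref{eq:mobius} we may use $y=g_c(z)$ as the coordinate. The circle becomes $|y|=q$, and the condition $w(0)=0$ becomes $w(-c)=0$.

Suppose $s>0$. Put $h(x)=-\ln(1-e^{2x})$ and $H(x)=\max_{|y|=e^x}(\Phi-w)(y)$. The function $h$ is convex, and $H$ is convex by the three-circles theorem for subharmonic functions. We have $H\le h$, with equality at $x=\ln s$. Hence $H$ lies above the tangent line of $h$ at $\ln s$, and
\[
\min_{|y|=q}w=h(\ln q)-H(\ln q)\le h(\ln q)-h(\ln s)-h'(\ln s)\ln\frac qs .
\]
The right side is \eqref{eq:disc}. Equality holds for the admissible function
\[
w(y)=\Phi(y)-h(\ln s)-h'(\ln s)\ln(|y|/s).
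\]
This function decreases in $|y|$ for $|y|\le s$, which settles the filled disc. If $s=0$, the maximum principle gives $H\ge0$, and $w=\Phi$ is optimal. \hfill$\square$

\begin{itemize}
\item \textbf{Small Amplitude Uncertainty:} For $q=\delta s$ with $0<\delta<1$ and $s\to0$,
\[
\Lambda\sim s^2\big(2\ln(1/\delta)-1+\delta^2\big).
\]
A 10\% uncertainty gives about $3.6s^2$. The Nair--Gu bound for the weakest target in that disc is about $0.81s^2$.

\item \textbf{Small Phase Uncertainty:} If $\eta$ is known and $|\phi|\le\Delta<1-\eta$, the amplitudes lie in the disc with $c=\sqrt\eta$ and $q=\sqrt\eta\,\Delta/(1-\eta)$. Hence
\[
\Lambda\ge\frac{2\eta}{1-\eta}\ln\frac{1-\eta}\Delta+\ln(1-\eta),
\]
which diverges as $\Delta\to0$.

\item \textbf{Completely Unknown Phase:} The case $c=0$ gives $\Lambda=-\ln(1-\eta)$. The Nair--Gu exponent thus becomes the limit for adaptive radar as well.
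\end{itemize}

In the last case a classical radar nearly matches the optimum. Heterodyne detection of an $n$-photon coherent pulse gives, after scaling, $Y=\sqrt n\,z+W$, where $\Pr(|W|>y)=e^{-y^2}$. For large $n$, declare $H_0$ if $|Y|\le n^{1/4}$ and $H_1$ if $|Y|\ge\sqrt{n\eta}-n^{1/4}$. Otherwise repeat, at most $n$ times. Under either hypothesis, a trial is repeated with probability at most $e^{-\sqrt n}$ and errs with probability at most $\exp[-(\sqrt{n\eta}-n^{1/4})^2]$. The energy is $n+o(n)$, so the exponent is at least $\eta$.

The quantum advantage at unknown phase is therefore at most $-\ln(1-\eta)/\eta=1+O(\eta)$. This complements \cite{SK}. Here the quantum radar may use collective measurements and feedback, and the classical benchmark may stop adaptively.

\subsection*{Deployment Constraints}

\begin{itemize}
\item \textbf{Bandwidth and Time:} $P^*$ is an infimum over finite protocols. Our constructions use more modes and more round trips as they approach it, and the target amplitude must stay fixed meanwhile. We have not optimized these resources.
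\item \textbf{Hardware:} The idler memory and the joint operations are assumed ideal. The results are theoretical, and no experiment or simulation is reported.
\item \textbf{Mean Energy:} The budget limits the mean photon number, as in \cite{NG,PHE,RZSD}. Individual runs can exceed it, and we make no claim for a hard cap.
\item \textbf{Other Energy Conventions:} Some works average the energy over the priors. At equal priors Theorem~1 is unchanged under that convention, by \eqref{eq:overlap}. The exponent in Theorem~2 becomes $\Lambda(\cZ)/\pi_0$, because \eqref{eq:oneshot} needs only a bound on $E_0$ and our test has bounded $E_z$ on $\cZ$.
\end{itemize}

\subsection*{Example Calculation}

Take a known target with $\kappa=0.01$, $N_B=20$ and equal priors, so that $\eta=1/2100$. The table evaluates each formula at error $\epsilon=10^{-6}$, with the energy averaged over the priors for the two sequential schemes.

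\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Radar Type}&\textbf{Mean Photons}&\textbf{As $\epsilon\to0$}\\
\midrule
Any classical radar, by \eqref{eq:classical}&$\ge2.5\times10^4$&diverges\\
Any nonadaptive quantum radar \cite{NG}&$\ge2.6\times10^4$&diverges\\
Sequential Bell-state radar \cite{PHE}&$\approx1.5\times10^4$&diverges\\
Sequential hetero-homodyne radar \cite{RZSD}&$\approx1.4\times10^4$&diverges\\
Coherent feedback, Theorem 1&$<4200$&stays below $4200$\\
\bottomrule
\end{tabular}
\end{center}

\medskip
The optimal quantum radar therefore compares with classical radar as follows.

\begin{itemize}
\item \textbf{Known Target:} The quantum energy requirement stays below $2(N_B+1)/\kappa$, while the classical requirement grows as $\ln(1/\epsilon)$.
\item \textbf{Partly Known Target:} The quantum exponent is exactly $\Lambda(\cZ)$. It grows without bound as the uncertainty shrinks, while the classical exponent is at most $\kappa\ln(1+1/N_B)$.
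\item \textbf{Unknown Phase:} The quantum exponent exceeds the sequential classical one by at most a factor $1+O(\eta)$.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Lloyd} S. Lloyd, ``Enhanced sensitivity of photodetection via quantum illumination,'' Science 321, 1463 (2008).
\bibitem{GDS} K. Gautam, A. Dutta and K. Shubham, ``Quantum radar system using Born-Feynman path integrals approach,'' arXiv preprint (January 2026).
\bibitem{Tan} S.-H. Tan et al., ``Quantum illumination with Gaussian states,'' Phys. Rev. Lett. 101, 253601 (2008).
\bibitem{NG} R. Nair and M. Gu, ``Fundamental limits of quantum illumination,'' Optica 7, 771 (2020); arXiv:2002.12252.
\bibitem{PHE} A. Pannu, A. S. Helmy and H. El Gamal, ``High-dimensional Bell states: A paradigm shift for quantum illumination,'' arXiv:2407.08005.
\bibitem{Shapiro} J. H. Shapiro, ``Performance analysis for high-dimensional Bell-state quantum illumination,'' arXiv:2409.08574.
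\bibitem{RZSD} M. Reichert, Q. Zhuang, J. H. Shapiro and R. Di Candia, ``Quantum illumination with a hetero-homodyne receiver and sequential detection,'' arXiv:2303.18207.
\bibitem{HLSW} Z. Huang, L. Lami, V. Singh and M. M. Wilde, ``Efficiently computable strategies and limits for bosonic channel discrimination,'' arXiv:2603.19911.
\bibitem{SK} K. Shiraiwa and S. Kukita, ``Limits of independent and identical measurements for quantum illumination with an unknown return phase,'' arXiv:2608.13997.
\bibitem{MMP1} S. Massar, G. Mitchison and S. Pironio, ``Minimal absorption measurements,'' arXiv:quant-ph/0102116.
\bibitem{MMP2} G. Mitchison, S. Massar and S. Pironio, ``How many photons are needed to distinguish two transparencies?'' arXiv:quant-ph/0105098.
\bibitem{MV} E. Mart\'inez Vargas et al., ``Quantum sequential hypothesis testing,'' Phys. Rev. Lett. 126, 180502 (2021).
\bibitem{SZZ} H. Shi, B. Zhang and Q. Zhuang, ``Fulfilling entanglement's optimal advantage via converting correlation to coherence,'' arXiv:2207.06609.
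\bibitem{BY} A. Belovs and D. Yolcu, ``One-way ticket to Las Vegas and the quantum adversary,'' arXiv:2301.02003.
\bibitem{HW} H. Hedenmalm and A. Wennman, ``Off-spectral analysis of Bergman kernels,'' arXiv:1805.00854.
\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, 1995).
\bibitem{Helstrom} C. W. Helstrom, \emph{Quantum Detection and Estimation Theory} (Academic Press, 1976).
\bibitem{Hormander} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed. (North-Holland, 1990).
\end{thebibliography}

\end{document}
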